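\documentclass[aps,preprint,amsmath,amssymb,nofootinbib,tightenlines]{revtex4-1}
\usepackage{bm}

\newcommand{\eff}{\mathrm{eff}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\deep}{\mathrm{deep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rv}{\bm{r}}
\newcommand{\pv}{\bm{p}}
\newcommand{\Qv}{\bm{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Nonperturbative Derivation of the Lindblad Equation\\
for Atom Loss in the Zero-Range Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultracold atoms that are lost through deeply inelastic reactions are usually described by a Lindblad equation with local Lindblad operators. Earlier derivations rely on perturbation theory or on a Markov assumption. Here we prove the equation for any finite number of fermions with two spin states and zero-range interactions of any strength, including the unitary limit. We start from a Hermitian Hamiltonian that retains the inverse reaction and the quantum statistics of the reaction products. When the energy release is increased at fixed complex scattering length, the density matrix of the cold atoms converges in trace norm to the solution of the Lindblad equation. No time average is needed, and for initial states of finite energy the error is bounded by an inverse power of the energy release. We obtain a proof of the universal relation for the two-atom inelastic loss rate, and we extend it to the joint distribution of the energies and momenta of all the outgoing pairs. The theorem also covers three-body recombination of bosons at a fixed ultraviolet cutoff.
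\end{abstract}

\maketitle

\section{Introduction}

The lifetime of a trapped ultracold gas is often limited by reactions that release far more energy than the atoms initially have. Examples are spin relaxation of a pair of atoms and three-body recombination into a deeply bound molecule. The products of such a deeply inelastic reaction leave the trap quickly, so it is natural to look for a closed equation for the atoms that remain.

Braaten, Hammer, and Lepage (BHL) argued that this is a Lindblad equation \cite{Lindblad,GKS} with local Lindblad operators \cite{BHL,BHL2}. If $\Phi(\rv)$ annihilates the atoms that react at the point $\rv$, their equation is
\begin{equation}
i\frac{d}{dt}\rho=H_\eff\,\rho-\rho H_\eff^\dagger
+i\gamma\int\! d^3r\,\Phi(\rv)\,\rho\,\Phi^\dagger(\rv).
\label{Lindblad}
\end{equation}
We set $\hbar=1$. The anti-Hermitian part of $H_\eff$ is $-iK$, with $K=\frac12\gamma\int d^3r\,\Phi^\dagger\Phi$. From Eq.~\eqref{Lindblad}, BHL obtained Tan's relation between the loss rate of fermions with a large scattering length and their contact \cite{Tan,BraatenPlatter}.

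BHL gave two arguments for Eq.~\eqref{Lindblad}. The first assumes that a suitable time average makes the evolution Markovian, and it infers the last term from $K$. This inference needs dynamical input, because multiplying $\Phi(\rv)$ on the left by a unitary operator changes the last term and leaves $K$ unchanged. The second argument is a calculation at leading order in a weak coupling, with the inverse reaction assumed to be negligible. Neither argument controls the error for strongly interacting atoms.

Loss equations had been derived earlier in the Born-Markov approximation by Jack \cite{Jack} and by D\"urr {\it et al.}~\cite{Durr}. Later work related the zero-range equation and the universal relations to a finite-range Lindblad equation, which was taken as the starting point \cite{He,Wang}. There are rigorous theorems on weak-coupling and singular-coupling limits \cite{Davies74,Palmer}, including limits for the state of the reservoir \cite{DDR} and for certain unbounded couplings \cite{Lopatin}. There are also recent error bounds for Markovian master equations \cite{Nathan,Agerskov,Ikeuchi}. To our knowledge, none of these results covers the zero-range gas. Its Lindblad operator is unbounded and not even closable, since it vanishes on all smooth wave functions. Moreover, the reservoir operator creates two particles, so the reservoir is not Gaussian.

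Until recently, even the stability of the zero-range Fermi gas without losses was an open problem. Moser and Seiringer treated $N+1$ and $2+2$ atoms \cite{MS}, and Goto has now proved stability for all atom numbers \cite{Goto}. Goto's inequality is the only nonstandard result that we use without proof.

In this paper, we derive Eq.~\eqref{Lindblad} from a Hermitian theory in which each reaction creates two fast particles with momenta near $P$. The density matrix of the cold atoms differs from the solution of Eq.~\eqref{Lindblad} by $O(P^{-\theta})$ in trace norm, for some $\theta>0$. The elastic interaction and the loss coefficient $\gamma$ are arbitrary, and any fraction of the atoms may be lost. The Markov property and the irrelevance of the inverse reaction for outgoing products are consequences of the dynamics.

In Section~\ref{sec:rho}, we state two conditions on the Lindblad operator and construct the solution of Eq.~\eqref{Lindblad}. In Section~\ref{sec:eff}, we introduce the full theory and state the convergence theorem. We apply it to atom loss in Section~\ref{sec:loss} and summarize in Section~\ref{sec:sum}. The theorem is proved in Appendix~\ref{app:proof}. The two conditions are verified for the zero-range Fermi gas in Appendix~\ref{app:fermi}.

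\section{Density Matrix}
\label{sec:rho}

When $\Phi$ is singular, Eq.~\eqref{Lindblad} has to be given a meaning before it can be derived. We do so in this section.

\subsection{Conditions on the Lindblad operator}

Let $\cH$ be the Fock space of the cold atoms, restricted to atom numbers $N\le N_{\max}$. Their Hamiltonian $H$ is self-adjoint, conserves $N$, and is bounded below. We add a constant so that $H\ge0$. The states of finite energy form the space $\cD$ with norm $\|\psi\|_\cD=\|(H+1)^{1/2}\psi\|$. Its dual is $\cD^*$.

The operator $\Phi(\rv)$ lowers $N$ by an integer $\nu\ge1$. We regard the whole family as one map $\Phi:\cD\to L^2(\mathbb{R}^3;\cH)$. Thus $\|\Phi\psi\|^2=\int d^3r\,\|\Phi(\rv)\psi\|^2$, and an integral over $\rv$ is implied in products such as $\Phi^\dagger\Phi$. The unitary Fourier transform of $\Phi(\rv)$ is $\Phi(\Qv)$. On $L^2(\mathbb{R}^3;\cH)$ we define $h=H+Q^2+1$.

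We assume that there are constants $c_0$ and $0<\delta\le\frac14$ such that
\begin{subequations}
\label{A}
\begin{eqnarray}
\|\Phi(H+\mu)^{-1/2}\|&\le&c_0\,\mu^{-1/4}\qquad\text{for all }\mu\ge1,
\label{A1}\\
\|h^\delta\Phi\psi\|&\le&c_0\,\|\psi\|_\cD .
\label{A2}
\end{eqnarray}
\end{subequations}
The first condition says that $\Phi^\dagger\Phi$ grows at most as the square root of the energy. The second says that some small moment of the energy and of the momentum transfer is finite after a reaction. Both hold in the applications in Section~\ref{sec:loss}.

Let $\Sigma$ be a complex number with negative imaginary part, and define
\begin{equation}
H_\eff=H+\Sigma\,\Phi^\dagger\Phi,\qquad \gamma=-2\,{\rm Im}\,\Sigma .
\label{Heff}
\end{equation}
By Eq.~\eqref{A1}, this is a closed sectorial form on $\cD$, so it defines an operator \cite{Kato}. For large $\lambda$, the same bound and a Neumann series show that $R(z)=(H_\eff-z)^{-1}$ satisfies
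\begin{equation}
R(i\lambda)=(H-i\lambda)^{-1/2}\big[1+O(\lambda^{-1/2})\big](H-i\lambda)^{-1/2}.
\label{Rlambda}
\end{equation}
The imaginary part of the form is nonpositive. Hence $W(t)=e^{-iH_\eff t}$ is a contraction semigroup, and $\|R(z)\|\le1/{\rm Im}\,z$ in the upper half-plane.

We will use the smoothing operator $J_\lambda=-i\lambda R(i\lambda)=\lambda\int_0^\infty ds\,e^{-\lambda s}W(s)$. Comparing it with $\lambda/(\lambda+iH)$ by means of Eq.~\eqref{Rlambda}, we find
\begin{equation}
\|(1-J_\lambda)(H+1)^{-\delta}\|=O(\lambda^{-\delta}),\qquad
\|(H+1)^{1/2}J_\lambda\|=O(\lambda^{1/2}).
\label{Jbounds}
\end{equation}
The same comparison shows that $\Phi J_\lambda\psi\to\Phi\psi$ for every $\psi\in\cD$.

\subsection{Lindblad equation}

We follow the construction of the minimal solution by Davies \cite{Davies77}, in the form given by Siemon, Holevo, and Werner \cite{SHW}. For $\psi$ in the domain of $H_\eff$, differentiation of the norm gives
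\begin{equation}
\|W(t)\psi\|^2+\gamma\int_0^t\!ds\,\|\Phi W(s)\psi\|^2=\|\psi\|^2 .
\label{balance}
\end{equation}
By continuity, $\Phi W(s)\psi$ is therefore defined as a square-integrable function of $s$ for every $\psi\in\cH$, and Eq.~\eqref{balance} continues to hold. We can then iterate. For $0<t_1<\dots<t_j<t$, let
\begin{equation}
y_j=\Phi(\Qv_j)W(t_j-t_{j-1})\cdots\Phi(\Qv_1)W(t_1)\psi,
\qquad Y_j(t)=W(t-t_j)\,y_j .
\label{Yj}
\end{equation}
Each of these functions is defined to be zero if its time arguments are not in this order. We also set $Y_0(t)=W(t)\psi$. The density matrix that evolves from a normalized state $\psi$ is
\begin{equation}
\rho(t)=\sum_{j\ge0}\gamma^j\int\prod_{a=1}^j dt_a\,d^3Q_a\;\proj{Y_j(t)} .
\label{rho}
\end{equation}
The sum has at most $N_{\max}/\nu+1$ terms. A mixed initial state is treated by giving $\psi$ an additional index that is summed over.

The map defined by Eq.~\eqref{rho} is completely positive. Let $q_j(t)=\gamma^j\int_{t_j<t}\|y_j\|^2$, with $q_0=1$. By Eq.~\eqref{balance}, the trace of the $j$th term in Eq.~\eqref{rho} is $q_j-q_{j+1}$. The sum telescopes, so $\Tr\,\rho(t)=1$, and $q_j(t)$ is the probability of at least $j$ reactions.

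We do not assume that $\rho(t)$ has finite energy. Following a device from control theory \cite{Weiss}, we define the Lindblad term as the trace-norm limit
\begin{equation}
\cJ[\rho]=\lim_{\lambda\to\infty}\int\! d^3r\,
\big(\Phi(\rv)J_\lambda\big)\,\rho\,\big(\Phi(\rv)J_\lambda\big)^\dagger .
\label{jump}
\end{equation}
It reduces to $\int d^3r\,\Phi\rho\,\Phi^\dagger$ if $\rho$ has finite energy. For $t_j<t$, we have $\Phi J_\lambda Y_j(t)=\lambda\int_0^\infty ds\,e^{-\lambda s}\,y_{j+1}|_{t_{j+1}=t+s}$. By the Lebesgue differentiation theorem, this converges to $y_{j+1}|_{t_{j+1}=t}$ for almost every $t$, in $L^2$ of the other variables. Thus $\cJ[\rho(t)]$ exists for almost every $t$, and Eq.~\eqref{rho} gives
\begin{equation}
\rho(t)=W(t)\rho(0)W^\dagger(t)+\gamma\int_0^t\!ds\,W(t-s)\,\cJ[\rho(s)]\,W^\dagger(t-s).
\label{integral}
\end{equation}
This is the integral form of Eq.~\eqref{Lindblad}. Its solution on $\cH$ is unique, because the $(N,N')$ block of $\rho$ is determined by its initial value and by the $(N+\nu,N'+\nu)$ block. Uniqueness implies the semigroup property.

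We will also need the amplitudes for reactions that remove energies $\omega_a$ and momenta $\Qv_a$:
\begin{equation}
A_j(t)=(-i)^j\int\! dt_1\cdots dt_j\,e^{-i\sum_a\omega_a(t-t_a)}\,Y_j(t)+\text{permutations},
\label{Aj}
\end{equation}
where the sum is over all $j!$ orderings of the labels $(\omega_a,\Qv_a)$. Different orderings have disjoint supports in time, so the Plancherel theorem gives
\begin{equation}
\rho(t)=\sum_j\frac1{j!}\Big(\frac{\gamma}{2\pi}\Big)^{j}
\int\prod_{a=1}^j d\omega_a\,d^3Q_a\;\proj{A_j(t)} .
\label{rhoA}
\end{equation}

\section{Effective Theory from a Hermitian Hamiltonian}
\label{sec:eff}

In this section, we couple the cold atoms to their reaction products and state the main result.

\subsection{Full theory}

A reaction creates one particle of each of two species, labelled 3 and 4. They are both fermions or both bosons. Their masses are $m_3$ and $m_4$, their reduced mass is $m_r$, and the energy release is $E_\deep=P^2/2m_r$. Their Hamiltonian $H_\out$ is their kinetic energy minus $E_\deep N_3$. In terms of their annihilation operators $a_i(\pv)$, we define
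\begin{equation}
\phi_i(\rv)=\int\!\frac{d^3p}{(2\pi)^{3/2}}\,u(\pv/P)\,e^{i\pv\cdot\rv}a_i(\pv),
\qquad B(\rv)=P^{-1/2}\,\phi_4(\rv)\phi_3(\rv).
\end{equation}
The form factor $u$ is real, radial, smooth, and compactly supported, and its value $u(1)$ on the unit sphere is nonzero. It is otherwise arbitrary. The full Hamiltonian is
\begin{equation}
H_\full=H+H_\out+\int\! d^3r\,\big[B^\dagger(\rv)\Phi(\rv)+\Phi^\dagger(\rv)B(\rv)\big].
\label{Hfull}
\end{equation}
It conserves $N+\nu N_3$ and $N_3-N_4$. In each sector $B$ is bounded, so $H_\full$ is self-adjoint as a form sum by Eq.~\eqref{A1}. It allows any particle 3 to react back with any particle 4, including one from a different event. It also includes Pauli blocking or Bose enhancement by earlier products.

The self-energy from one loop of products, at zero energy and momentum, is
\begin{equation}
\Sigma=2m_r\int\!\frac{d^3q}{(2\pi)^3}\,\frac{u(\bm q)^4}{1-q^2+i0},
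\qquad \gamma=\frac{m_r}{\pi}\,u(1)^4 .
\label{Sigma}
\end{equation}
The factor $P^{-1/2}$ in $B$ makes $\Sigma$ independent of $P$. The limit $P\to\infty$ therefore makes the reaction deeper while keeping its rate fixed.

\subsection{Effective density matrix}

We start with no products, $\Psi(0)=\psi\otimes|0\rangle$, and set $\Psi(t)=e^{-iH_\full t}\Psi(0)$. The effective density matrix $\rho_P(t)$ is the partial trace of $\proj{\Psi(t)}$ over the products. A pair of products with momenta $x=(\pv,\pv')$ has total momentum and energy
\begin{equation}
\Qv=\pv+\pv',\qquad \omega=\frac{p^2}{2m_3}+\frac{p'^2}{2m_4}-E_\deep .
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Assume Eqs.~\eqref{A}, and let $\rho(t)$ be the solution \eqref{rho} of the Lindblad equation with $\Sigma$ given by Eq.~\eqref{Sigma}. There are exponents $\theta,\kappa>0$, depending only on $\delta$ and $N_{\max}$, such that the following statements hold as $P\to\infty$ for every normalized $\psi\in\cD$ and every finite $t_*$, uniformly for $0\le t\le t_*$.

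(a) The effective density matrix satisfies
\begin{equation}
\|\rho_P(t)-\rho(t)\|_1=O(P^{-\theta}).
\label{main}
\end{equation}

(b) Except with probability $O(P^{-\theta})$, the products can be grouped in exactly one way into pairs with $|\Qv|\le P^\kappa$ and $|\omega|\le P^\kappa$. Up to $O(P^{-\theta})$ in total variation, the number $j$ of pairs and their energies and momenta, listed in random order, have the probability density
\begin{equation}
\frac1{j!}\Big(\frac{\gamma}{2\pi}\Big)^{j}\,
\big\|A_j(t;\omega_1,\Qv_1,\dots,\omega_j,\Qv_j)\big\|^2 .
\label{spectrum}
\end{equation}
The constants depend on $\psi$ only through $\|\psi\|_\cD$.}
\medskip

Both evolutions are contractions in trace norm, and finite mixtures of states with finite energy and bounded atom number are dense. If Eqs.~\eqref{A} hold for every $N_{\max}$, it follows that $\rho_P(t)\to\rho(t)$ uniformly on $[0,t_*]$ for {\it every} initial density matrix on the Fock space of the cold atoms.

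\subsection{Locality}

The diagrammatic argument of BHL rests on a local substitution, which in our notation is $B(\rv)\to\Sigma\,\Phi(\rv)$ \cite{BHL}. The obstacle to justifying it is that the cold atoms can absorb energy of order $E_\deep$. Energy conservation therefore gives only $\|\Phi\Psi(t)\|=O(P^{1/2})$, and every error that multiplies $\Phi\Psi$ must be much smaller than $P^{-1/2}$.

We prove the substitution only for the part of $\Psi$ in which the products form nearly back-to-back pairs of nearly the nominal energy. There the exchange of partners between pairs is suppressed by phase space. The effect of a second reaction during the duration $1/E_\deep$ of the first has the borderline size $P^{-1/2}$, and Eq.~\eqref{A2} supplies an additional small power of $1/P$. The amplitudes in this part of $\Psi$ then obey closed equations whose solution is given by Eq.~\eqref{Aj}. Since the Lindblad equation preserves the trace, these amplitudes account for almost all the probability. The rest of $\Psi$ must be small, and its dynamics never has to be analyzed.

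\section{Atom Loss}
\label{sec:loss}

In this section, we apply the theorem to the mean atom number, to fermions with two spin states, and to identical bosons.

\subsection{Mean Atom Number}

The mean number of reactions is $\sum_{j\ge1}q_j(t)$. The calculation below Eq.~\eqref{jump} shows that its derivative is $\gamma\,\Tr\,\cJ[\rho(t)]$. Each $q_j$ is absolutely continuous, so for every initial state on $\cH$
\begin{equation}
\Tr\big(N\rho(t)\big)=\Tr\big(N\rho(0)\big)-\nu\gamma\int_0^t\!ds\,\Tr\,\cJ[\rho(s)] .
\label{number}
\end{equation}
By Eq.~\eqref{main}, the right side is also the mean number of cold atoms in the Hermitian theory, up to $O(P^{-\theta})$ if $\psi\in\cD$.

\subsection{Inelastic Two-Atom Loss}

We consider fermions of mass $m=1$ with spin states 1 and 2. Let $H_u$ be their zero-range Hamiltonian in the unitary limit. When two atoms in different spin states approach within a distance $r$, the wave function diverges as $\xi/4\pi r$. We define $\Phi\psi=\xi$, with the normalization given in Appendix~\ref{app:fermi}. Up to a sign, $\Phi$ is the renormalized pair operator $g_0\hat\psi_2\hat\psi_1$, and $\|\Phi\psi\|^2$ is the contact \cite{BraatenPlatter}. For any real $1/a_0$ and any bounded trapping potential, let
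\begin{equation}
H=H_u-\frac{1}{4\pi a_0}\,\Phi^\dagger\Phi+H_{\rm trap}+\text{const}.
\label{Hfermi}
\end{equation}
Appendix~\ref{app:fermi} shows that Eqs.~\eqref{A} hold for all atom numbers. The theorem therefore applies with $\nu=2$ and with no cutoff on the cold atoms.

The effective Hamiltonian is that in Eq.~\eqref{Hfermi} with $a_0$ replaced by the complex scattering length $a$ given by
\begin{equation}
\frac1a=\frac1{a_0}-4\pi\Sigma,\qquad \gamma=\frac{{\rm Im}(1/a)}{2\pi}.
\end{equation}
Every $a$ with ${\rm Im}(1/a)>0$ can be reached by choosing $a_0$ and the normalization of $u$. Let $C(t)=\Tr\,\cJ[\rho(t)]$, which is the usual contact whenever $\rho(t)$ has finite energy. Restoring $\hbar$ and $m$ in Eq.~\eqref{number}, we obtain, for almost every $t$,
\begin{equation}
\frac{d}{dt}\langle N_1\rangle=\frac{d}{dt}\langle N_2\rangle
=-\frac{\hbar}{2\pi m}\,{\rm Im}(1/a)\,C(t).
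\label{Tanloss}
\end{equation}
This is the relation proposed by Tan and obtained from Eq.~\eqref{Lindblad} in Ref.~\cite{BHL}. Here it follows from the Hermitian theory, and ${\rm Im}(1/a)$ need not be small. As a check, the shallow dimer has energy $-1/a^2$ and contact $8\pi\,{\rm Re}(1/a)$. Both its complex energy and Eq.~\eqref{Tanloss} give the decay rate $4\,{\rm Re}(1/a)\,{\rm Im}(1/a)$.

Part (b) of the theorem is a stronger universal statement. The entire joint distribution in Eq.~\eqref{spectrum} depends on the reaction only through $a$. At fixed $a$, it is independent of the form factor and of the masses and statistics of the products. Equation~\eqref{Tanloss} is the time derivative of its first moment in $j$.

\subsection{Inelastic Three-Atom Loss}

We next consider identical bosons of unit mass. Let $\hat\psi$ be their field with a fixed momentum cutoff. We take $H$ to be the sum of the kinetic energy, a bounded trap, and the terms $\frac14g_2\int(\hat\psi^2)^\dagger\hat\psi^2$ and $\frac1{36}g_3\int(\hat\psi^3)^\dagger\hat\psi^3$ with arbitrary real couplings. The Lindblad operator is $\Phi=\hat\psi^3$. The products are a deep dimer and a fast atom, which we treat as a separate species.

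On $\cH$, the interactions and $\Phi$ are bounded. The momentum $\Qv$ is also bounded, and $\Phi$ does not change the momenta of the other atoms. Hence Eqs.~\eqref{A} hold, and the theorem applies with $\nu=3$. The effective three-body coupling is $g_3^\eff=g_3+36\,\Sigma$, and
\begin{equation}
\frac{d}{dt}\langle N\rangle=\frac{{\rm Im}\,g_3^\eff}{6}\int\! d^3r\,
\big\langle(\hat\psi^3)^\dagger\hat\psi^3\big\rangle .
\end{equation}
This is the regularized relation that BHL express in terms of the three-body contact. Our derivation holds to all orders in the couplings. It does not address the removal of the cutoff, which is obstructed for bosons by the absence of a lower bound on the zero-range energy.

\section{Summary}
\label{sec:sum}

We have proved that the Lindblad equation with local Lindblad operators is the limit of a Hermitian theory of deeply inelastic reactions as the energy release becomes large. The result holds for any finite number of fermions with two spin states, zero-range interactions, and any absorptive complex scattering length. It requires neither a time average nor an assumption about the inverse reaction. It establishes the universal relation for the two-atom loss rate, and it shows that the joint energy and momentum distribution of the outgoing pairs is also universal.

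Several questions remain open. Our exponent $\theta$ is small and presumably far from optimal. The estimates are not uniform in the atom number or in the length of the time interval. The model omits elastic scattering of the products from each other and from the cold atoms. Finally, the zero-range limit for bosons would require control of the Efimov effect for arbitrary atom numbers.

\appendix

\section{Proof of the Theorem}
\label{app:proof}

All vectors in this Appendix have $N+\nu N_i\le N_{\max}$ for $i=3,4$, and $P$ is large. We write $X\lesssim Y$ if $X/Y$ is bounded by a constant that depends only on $u$, the masses, $N_{\max}$, $c_0$, $\delta$, $\|\psi\|_\cD$, and $t_*$. We use an auxiliary cutoff $\Lambda$ and a complex energy $z$ with
\begin{equation}
2\le\Lambda\le P^{1/4},\qquad {\rm Im}\,z\ge1,\qquad |z|\le\Lambda .
\label{range}
\end{equation}
We write $X\prec Y$ if $X\lesssim\Lambda^\ell\,Y$ for some $\ell$ that depends only on $N_{\max}$. The Laplace transform is $\hat f(z)=i\int_0^\infty dt\,e^{izt}f(t)$, so that $\hat\Psi=(H_\full-z)^{-1}\Psi(0)$.

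\subsection{Energy bounds}

Let $b(x)=a_4(\pv')a_3(\pv)$. In momentum space, with $x=(\pv,\Qv-\pv)$,
\begin{equation}
B(\Qv)=\int\! d^3p\;v(x)\,b(x),\qquad
v(x)=(2\pi)^{-3/2}P^{-1/2}\,u(\pv/P)\,u(\pv'/P).
\label{BQ}
\end{equation}
Since $\int d^3p\,v^2\lesssim P^2$, the Cauchy-Schwarz inequality gives $\|B\|\lesssim P$.

Let $H_\dec=H+H_\out$, and let $\mu$ be a fixed multiple of $P^2$ such that $H_\out\ge-\mu/2$. For $\mathsf H=H_\dec$, Eq.~\eqref{A1} gives
\begin{equation}
\|(\mathsf H+\mu)^{-1/2}\|\lesssim P^{-1},\quad
\|\Phi(\mathsf H+\mu)^{-1/2}\|\lesssim P^{-1/2},\quad
\|B(\mathsf H+\mu)^{-1/2}\|\lesssim 1 .
\label{energy}
\end{equation}
The coupling term in Eq.~\eqref{Hfull} is therefore bounded as a form by $O(P^{-1/2})(H_\dec+\mu)$. It follows that the forms $H_\full+\mu$ and $H_\dec+\mu$ agree within a factor of 2, so Eq.~\eqref{energy} also holds for $\mathsf H=H_\full$. Conservation of $H_\full$ then gives
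\begin{equation}
\sup_s\|\Phi\,e^{-iH_\full s}\zeta\|\lesssim P^{1/2}
\qquad\text{if}\quad\|(H_\dec+\mu)^{1/2}\zeta\|\lesssim P .
\label{apriori}
\end{equation}
In particular, $\|\Phi\hat\Psi\|\lesssim P^{1/2}$.

\subsection{Memory kernel}

A time argument on $B$ or $\phi_i$ denotes Heisenberg evolution with $H_\out$. Let $M(\tau)$ be the operator on vector-valued functions of $\rv$ whose kernel is $[B(\rv,\tau),B^\dagger(\rv')]$. For $\zeta(s)=e^{-iH_\full s}\zeta$, with $\zeta$ in the form domain and $s$ of either sign,
\begin{equation}
B\zeta(s)=e^{-iH_\full s}B(s)\zeta-i\int_0^s\!d\tau\,e^{-iH_\full\tau}M(\tau)\,\Phi\zeta(s-\tau).
\label{Langevin}
\end{equation}
This is an exact version of the quantum Langevin equation \cite{Gardiner}. To derive it, we differentiate $e^{-iH_\full\tau}B(\rv,\tau)\zeta(s-\tau)$ with respect to $\tau$. The commutator with $H_\out$ cancels $\partial_\tau B$, and $B(\rv,\tau)$ commutes with $H$ and $\Phi^\dagger B$. The derivative is therefore $ie^{-iH_\full\tau}M(\tau)\Phi\zeta(s-\tau)$. The calculation is valid in matrix elements between vectors in the form domain, because $B(\rv,\tau)$ and its adjoint are bounded and preserve that domain.

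The Laplace transform of Eq.~\eqref{Langevin} for $\zeta=\Psi(0)$ is
\begin{equation}
B\hat\Psi=Z(H_\full)\,\Phi\hat\Psi,\qquad
Z(\mathsf H)=-i\int_0^\infty\!d\tau\,e^{-i(\mathsf H-z)\tau}M(\tau).
\label{Z}
\end{equation}

Normal ordering gives $M=M_0+X$. The fully contracted term is multiplication by
\begin{equation}
M_0(\tau,\Qv)=\int\! d^3p\,v^2e^{-i\omega\tau}
=P^2e^{-i\tau Q^2/2(m_3+m_4)}\,F(P^2\tau,\Qv/P).
\end{equation}
Here $F(s,\cdot)$ is the integral over the scaled relative momentum $\bm q$ of $e^{-is(q^2-1)/2m_r}$ times a smooth, compactly supported function of $\bm q$ and $\Qv/P$. By the dispersive estimate for the free Schr\"odinger equation, $F$ and its first derivatives are $O((1+|s|)^{-3/2})$.

The exchange term $X(\tau)$ has the kernel
\begin{equation}
\pm P^{-1}e^{iE_\deep\tau}\big[D_3(\rv-\rv',\tau)\,\phi_4^\dagger(\rv')\phi_4(\rv,\tau)+(3\leftrightarrow4)\big],
\end{equation}
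where $D_i(\rv,\tau)=\langle0|\phi_i(\rv,\tau)\phi_i^\dagger(0)|0\rangle$. These propagators satisfy $|D_i|\lesssim P^3(1+P^2|\tau|)^{-3/2}$ and $\int d^3r\,|D_i|^2\lesssim P^3$. The number of products is bounded, so $\int d^3r\,\|\phi_i(\rv,\tau)f\|^2\lesssim\|f\|^2$. The adjoint of this inequality gives
\begin{equation}
\|X^\dagger(\tau)\zeta\|^2\lesssim P^{-2}\!\int\! d^3r\,d^3r'\,
|D_3(\rv-\rv',\tau)|^2\,\|\phi_4(\rv')\zeta(\rv)\|^2+(3\leftrightarrow4).
\label{Xbound}
\end{equation}
We bound $D_i$ by its supremum and integrate over $\rv'$. A derivative with respect to $\tau$ produces terms of the same form with an extra factor $P^2$. Therefore
\begin{equation}
\|M_0(\tau)\|+\|X(\tau)\|+P^{-2}\|M'(\tau)\|\lesssim w(\tau)\equiv P^2(1+P^2|\tau|)^{-3/2}.
\label{w}
\end{equation}
The integral of $w$ is independent of $P$.

For ${\rm Im}\,E\ge0$, let $\Sigma_P(E,\Qv)=-i\int_0^\infty d\tau\,e^{iE\tau}M_0(\tau,\Qv)$. Then $\Sigma_P(0,0)=\Sigma$. The bounds on $F$ and the inequality $\int_0^\infty ds\,(1+s)^{-3/2}\min(1,\epsilon s)\lesssim\epsilon^{1/2}$ give
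\begin{equation}
|\Sigma_P(E,\Qv)-\Sigma|\lesssim\min\Big(1,\frac{(|E|+Q^2)^{1/2}}{P}\Big)
\le P^{-2\delta}(|E|+Q^2)^{\delta}.
\label{SigmaP}
\end{equation}

\subsection{Outgoing pairs}

Let $S$ be the set of pairs $x$ with $|\Qv|\le\Lambda$ and $|\omega|\le\Lambda$. On $S$, both $|\pv|$ and $|\pv'|$ equal $P+O(\Lambda)$. A slice of $S$ at fixed $\Qv$ is a spherical shell of radius about $P$ and thickness $O(\Lambda/P)$, so its volume is $\prec P$. A slice at fixed $\pv$ or fixed $\pv'$ is the intersection of such a shell with a ball of radius $\Lambda$, so its volume is $\prec P^{-1}$. If $\bm n$ is the direction of the relative momentum, then on $S$
\begin{equation}
v(x)^2\,d^3p\,d^3p'=\frac{\gamma}{2\pi}\big[1+O(\Lambda/P)\big]\,d\omega\,d^3Q\,\frac{d^2n}{4\pi}.
\label{measure}
\end{equation}

Let $\Pi$ project onto the momentum configurations of the products that can be grouped into pairs in $S$, including the vacuum. It commutes with $H$, $H_\out$, $h$, and $\Phi$, and $\|H_\out\Pi\|\prec1$. Uniformly in $\rv$ and $\tau$,
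\begin{equation}
\|\phi_i(\rv)\Pi\|^2\prec P^{-1},\qquad \|B(\tau)\Pi\|\prec1,\qquad \|\Pi X(\tau)\|\prec1 .
\label{phase}
\end{equation}
For the first bound, we fix all momenta except the annihilated one. That momentum must be paired with one of the others, so it lies in a set of volume $\prec P^{-1}$. The Cauchy-Schwarz inequality gives the result. For the second bound, we fix $\Qv$ and the momenta that are not annihilated in Eq.~\eqref{BQ}. Then $\pv$ is paired either with $\Qv-\pv$ or with a fixed momentum. It lies in a set of volume $\prec P$, which compensates $v^2\lesssim P^{-1}$. The third bound follows by inserting the first one and $\int|D_i|^2\lesssim P^3$ into Eq.~\eqref{Xbound}.

\subsection{Locality}

We now prove the substitution rule in the form
\begin{equation}
\big\|h^{-\delta}\,\Pi\,(B-\Sigma\Phi)\hat\Psi\big\|\prec P^{-\delta/4}\big(1+\|\Pi\hat\Psi\|_\cD\big).
\label{subst}
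\end{equation}

The main step is to replace $H_\full$ by $H_\dec$ in Eq.~\eqref{Z}. For either Hamiltonian, let $L_{\mathsf H}=\mu(\mathsf H+\mu)^{-1}$. An integration by parts gives
\begin{equation}
Z(\mathsf H)=-\frac{L_{\mathsf H}}{\mu}\Big\{M(0)+i\int_0^\infty\!d\tau\,
e^{-i(\mathsf H-z)\tau}\big[(z+\mu)M(\tau)-iM'(\tau)\big]\Big\}.
\label{parts}
\end{equation}
We apply the adjoint to $\zeta=\Pi h^{-\delta}\eta$ with $\|\eta\|\le1$. By Eq.~\eqref{w},
\begin{equation}
\big\|[Z(H_\full)-Z(H_\dec)]^\dagger\zeta\big\|\lesssim
\Delta(0)+\int_0^\infty\!d\tau\,e^{-\tau}w(\tau)\,\Delta(\tau),
\label{Zdiff}
\end{equation}
where $\Delta(\tau)=\|e^{iH_\full\tau}L_\full\zeta-e^{iH_\dec\tau}L_\dec\zeta\|$. In estimating $\Delta$, the variable $\Qv$ of $\zeta$ is a spectator.

The vector $\zeta'=L_\dec\zeta$ lies in the range of $\Pi$. By the spectral theorem,
\begin{equation}
\|\zeta'\|\lesssim1,\qquad \|\zeta'\|_\cD\lesssim P^{1-2\delta},\qquad
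\|(H_\dec+\mu)^{1/2}\zeta'\|\lesssim P .
\end{equation}
Let $\zeta_\dec=e^{iH_\dec\tau}\zeta'$ and $\zeta_\full=e^{iH_\full\tau}\zeta'$. For all $\tau$,
\begin{equation}
\|\Phi\zeta_\dec\|\lesssim P^{1/2-\delta},\quad
\|B\zeta_\dec\|\prec1,\quad
\|\Phi\zeta_\full\|\lesssim P^{1/2},\quad
\|B\zeta_\full\|\prec P^{1/2}.
\label{four}
\end{equation}
The first bound is Eq.~\eqref{A1} with its parameter set to $P^{2-4\delta}$. The second is Eq.~\eqref{phase}, and the third is Eq.~\eqref{apriori}. The fourth follows from the third together with Eqs.~\eqref{Langevin}, \eqref{w}, and \eqref{phase}.

The norms of $\zeta_\full$ and $\zeta_\dec$ are constant, and only the coupling term changes their inner product. Hence
\begin{equation}
\frac{d}{d\tau}\|\zeta_\full-\zeta_\dec\|^2\le
2\|B\zeta_\full\|\,\|\Phi\zeta_\dec\|+2\|\Phi\zeta_\full\|\,\|B\zeta_\dec\|
\prec P^{1-\delta}.
\end{equation}
The resolvent identity gives $(L_\full-L_\dec)\zeta=-(H_\full+\mu)^{-1}(B^\dagger\Phi+\Phi^\dagger B)\zeta'$. By Eqs.~\eqref{energy} and \eqref{four}, the norm of this vector is $\prec P^{-1}P^{1/2-\delta}+P^{-3/2}$. Combining the last two estimates, we get
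\begin{equation}
\Delta(\tau)\prec P^{-1/2-\delta}+\tau^{1/2}P^{(1-\delta)/2}.
\end{equation}
Since $\int_0^\infty d\tau\,e^{-\tau}\tau^{1/2}w\lesssim P^{-1}\ln P$, Eq.~\eqref{Zdiff} becomes
\begin{equation}
\big\|h^{-\delta}\Pi\,[Z(H_\full)-Z(H_\dec)]\big\|\prec P^{-1/2-\delta/2}\ln P .
\label{err1}
\end{equation}

Next we write $Z(H_\dec)=\Sigma_P(z-H_\dec,\Qv)+Z_X$, where $Z_X$ is the contribution from $X$. The projection $\Pi$ commutes with $H_\dec$, so Eqs.~\eqref{w}, \eqref{phase}, and \eqref{SigmaP} give
\begin{eqnarray}
\|\Pi Z_X\|&\prec&\int_0^\infty\!d\tau\,\min\big(1,P^{-1}\tau^{-3/2}\big)\lesssim P^{-2/3},
\label{err2}\\
\big\|h^{-\delta}\Pi\,[\Sigma_P(z-H_\dec,\Qv)-\Sigma]\big\|&\prec&P^{-2\delta}.
\label{err3}
\end{eqnarray}
In Eq.~\eqref{Z}, the operators in Eqs.~\eqref{err1} and \eqref{err2} act on $\Phi\hat\Psi$, whose norm is $\lesssim P^{1/2}$. They contribute $\prec P^{-\delta/2}\ln P+P^{-1/6}$. The operator in Eq.~\eqref{err3} commutes with $\Pi$, so it acts only on $\Phi\Pi\hat\Psi$, whose norm is $\lesssim\|\Pi\hat\Psi\|_\cD$. This proves Eq.~\eqref{subst}.

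\subsection{Equations for the amplitudes}

The amplitude for $j$ pairs is the $\cH$-valued function $\Psi^{(j)}(x_1,\dots,x_j)=\langle0|b(x_1)\cdots b(x_j)|\Psi\rangle$. With this normalization,
\begin{equation}
\rho_P(t)=\sum_j\frac1{(j!)^2}\int\! dx_1\cdots dx_j\;\proj{\Psi^{(j)}(t)} .
\label{rhoP}
\end{equation}
Let $U_j$ be the restriction of $\Psi^{(j)}$ to $S^j$. The sum of the $L^2$ norms of the $U_j$ is equivalent to $\|\Pi\Psi\|$, with constants that depend only on $N_{\max}$.

We restrict the equation $(H_\full-z)\hat\Psi=\Psi(0)$ to $S^j$. The emission term is
\begin{equation}
(B^\dagger\Phi\hat\Psi)^{(j)}=\sum_{a,b=1}^j\pm\,v(\pv_a,\pv'_b)\,
\Phi(\pv_a+\pv'_b)\,\hat\Psi^{(j-1)}(\text{other momenta}),
\end{equation}
with a plus sign for $a=b$. In a term with $a\ne b$, the momentum $\pv'_a$ is one of the other momenta. At fixed $\pv_a+\pv'_b$ and fixed other momenta, $\pv_a$ is therefore confined to a volume $\prec P^{-1}$. Since $v^2\lesssim P^{-1}$, the norm of this term on $S^j$ is $\prec P^{-1}\|\Phi\hat\Psi\|\lesssim P^{-1/2}$.

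In the absorption term $\Phi^\dagger B\hat\Psi$, we use Eq.~\eqref{subst}. The operator $\Phi^\dagger h^\delta$ is bounded into $\cD^*$ by Eq.~\eqref{A2}. With $\Omega_j=\omega_1+\dots+\omega_j$, we obtain
\begin{equation}
(H_\eff+\Omega_j-z)\,\hat U_j+\sum_{a=1}^jv(x_a)\,\Phi(\Qv_a)\,\hat U_{j-1}(x_a\text{ omitted})
=\delta_{j0}\,\psi+e_j ,
\label{hier}
\end{equation}
where
\begin{equation}
\|e_j\|_{L^2(S^j;\cD^*)}\prec P^{-\delta/4}\Big(1+\sum_i\|\hat U_i\|_{L^2(S^i;\cD)}\Big).
\end{equation}

We compare $U_j$ with $V_j=v(x_1)\cdots v(x_j)A_j$. In terms of the intervals between reactions, each term in Eq.~\eqref{Aj} is a convolution. Its Laplace transform is
\begin{equation}
(-1)^jR(z-\Omega_j)\,\Phi(\Qv_j)\,R(z-\Omega_{j-1})\cdots\Phi(\Qv_1)\,R(z)\,\psi .
\end{equation}
We have used the fact that the transform of $\Phi W(s)y$ is $\Phi R(z)y$, which extends to all $y\in\cH$ by Eq.~\eqref{balance}. Thus $\hat V_j$ solves Eq.~\eqref{hier} with $e_j=0$.

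The system \eqref{hier} is triangular. By Eq.~\eqref{measure}, the sum over $a$ defines a map from $L^2(S^{j-1};\cD)$ to $L^2(S^j;\cH)$ with norm $\prec1$. For $z'=z-\Omega_j$, the resolvent $R(z')$ maps $\cD^*$ to $\cD$ with norm $\prec1$. This follows from Eq.~\eqref{Rlambda} at one fixed $\lambda$ and from the identity
\begin{equation}
R(z')=R(i\lambda)+(z'-i\lambda)R(i\lambda)^2+(z'-i\lambda)^2R(i\lambda)R(z')R(i\lambda).
\end{equation}
Induction on $j$ now gives $\|\hat V_j\|_{L^2(S^j;\cD)}\prec1$. It also shows that the finite quantity $d=\sum_j\|\hat U_j-\hat V_j\|_{L^2(S^j;\cD)}$ satisfies $d\lesssim\Lambda^\ell P^{-\delta/4}(1+d)$ for some $\ell\ge0$. From now on we set $\Lambda=P^\kappa$ with $\kappa=\delta/(4\ell+8)$. Then
\begin{equation}
\|\hat U_j(z)-\hat V_j(z)\|_{L^2(S^j;\cH)}\lesssim\Lambda^{-2}
\label{Laplace}
\end{equation}
for all $z$ in the range \eqref{range}.

\subsection{Regularity of the limiting amplitudes}

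Below, $\alpha$ denotes a positive exponent that depends only on $\delta$ and $N_{\max}$ and may decrease from line to line. We show that, for times in $[0,t_*+1]$,
\begin{equation}
\|A_j(t+s)-A_j(t)\|_{L^2}\lesssim|s|^\alpha,\qquad
\|A_j(t)\|_{L^2(\text{some }|\omega_a|\text{ or }|\Qv_a|>\Lambda)}\lesssim\Lambda^{-\alpha}.
\label{regular}
\end{equation}
These statements involve only the Lindblad evolution.

We approximate $Y_j$ in Eq.~\eqref{Yj} in stages. First we replace $\psi$ by $J_{\lambda_0}^2\psi$. Then, for $a=1,\dots,j$ in turn, we insert $J_{\lambda_a}^2$ and the restriction $|\Qv_a|\le\lambda_a$ immediately to the left of $\Phi(\Qv_a)$. At stage $a$, the factors to the left of the insertion form a bounded map of $L^2$ spaces, by Eq.~\eqref{balance}. The factors to the right have already been smoothed, and $\|h^\delta\Phi W(s)J_\lambda\|\lesssim\lambda$ by Eqs.~\eqref{A2} and \eqref{Jbounds}. The first bound in Eq.~\eqref{Jbounds} shows that the $L^2$ error at this stage is $\lesssim\lambda_a^{-\delta}\lambda_0\cdots\lambda_{a-1}$. Given a small $\epsilon$, we choose the $\lambda_a$ to be successively larger powers of $1/\epsilon$, so that the total error is $O(\epsilon)$.

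For some fixed $n$, the approximation vanishes unless all $|\Qv_a|\le\epsilon^{-n}$. We regard it as a function of the ordered times with values in $L^2$ of the momenta. Since $\|H_\eff J_\lambda\|\le2\lambda$, it is bounded and Lipschitz with constants $O(\epsilon^{-n})$, after increasing $n$. A shift of the times $t,t_1,\dots,t_j$ by at most $|s|$ changes the ordered region by a volume $O(|s|)$. It therefore changes $Y_j$ by $O(\epsilon+\epsilon^{-n}|s|^{1/2})$ in $L^2$, which is $O(|s|^\alpha)$ for the best $\epsilon$.

Shifting all the times together gives the first bound in Eq.~\eqref{regular}. Shifting only $t_a$ controls the tail in $\omega_a$, because the average of $|e^{i\omega s}-1|^2$ over $0<s<1/\Lambda$ is bounded below for $|\omega|>\Lambda$. Choosing $\epsilon^{-n}=\Lambda$ controls the tail in $\Qv_a$. This proves the second bound.

\subsection{Effective density matrix}

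To invert the Laplace transform, we need continuity in time that is uniform in $P$. Let $\lambda=\Lambda^{1/2}$. For $|s|\le1/\lambda$, we have $|e^{-iEs}-1|^2\le5E^2/(E^2+\lambda^2)$. The spectral theorem, Eq.~\eqref{Laplace} for $j=0$, and Eq.~\eqref{Jbounds} give
\begin{eqnarray}
\|\Psi(t+s)-\Psi(t)\|^2&\le&5\big[1-\lambda\,{\rm Im}\langle\psi,\hat U_0(i\lambda)\rangle\big]
\nonumber\\
&=&5\,{\rm Re}\langle\psi,(1-J_\lambda)\psi\rangle+O(\lambda\Lambda^{-2})
\lesssim\Lambda^{-\delta/2}.
\label{equi}
\end{eqnarray}

Let $f(t)=e^{-t}[U_j(t)-V_j(t)]$, extended by zero to $t<0$. It vanishes at $t=0$, and $\|f(t)\|\lesssim e^{-t}$. By Eqs.~\eqref{measure}, \eqref{regular}, and \eqref{equi}, $\|f(t+s)-f(t)\|\lesssim\Lambda^{-\alpha}$ for $t\le t_*$ and $|s|\le\Lambda^{-1/2}$. Choose a Schwartz function $g$ with unit integral whose Fourier transform is supported in $[-\frac12,\frac12]$. The convolution of $f$ with $\Lambda g(\Lambda t)$ differs from $f$ by $O(\Lambda^{-\alpha})$ on $[0,t_*]$. This convolution involves only the Laplace transform at $z=E+i$ with $|E|\le\Lambda/2$, so it is $O(\Lambda^{-1})$ by Eq.~\eqref{Laplace}. Hence
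\begin{equation}
\sup_{0\le t\le t_*}\|U_j(t)-V_j(t)\|_{L^2(S^j;\cH)}\lesssim\Lambda^{-\alpha}.
\label{time}
\end{equation}

Let $S_*^j$ be the subset of $S^j$ on which $(\pv_a,\pv'_b)\notin S$ for all $a\ne b$. On this set the grouping into pairs is unique. Its $j!$ images under permutations of the primed momenta are disjoint, and they contribute equally to Eq.~\eqref{rhoP}. We therefore have the operator inequality
\begin{equation}
\rho_P(t)\ge\rho_*(t)\equiv\sum_j\frac1{j!}\int_{S_*^j}\!dx_1\cdots dx_j\;\proj{U_j(t)} .
\label{lower}
\end{equation}
In $S^j\setminus S_*^j$, we have $|\pv_a-\pv_b|\le2\Lambda$ for some $a\ne b$. At fixed $\omega$'s and $\Qv$'s, this excludes only a fraction $O(\Lambda^2/P^2)$ of the directions $\bm n_a$, on which $A_j$ does not depend.

We now use Eq.~\eqref{time} to replace $U_j$ by $V_j$ in Eq.~\eqref{lower}. We change variables with Eq.~\eqref{measure}, restore the excluded directions, and remove the cutoff $\Lambda$ with Eq.~\eqref{regular}. The result is Eq.~\eqref{rhoA}, and each step costs $O(\Lambda^{-\alpha})$ in trace norm. Thus $\|\rho_*-\rho\|_1\lesssim\Lambda^{-\alpha}$. Both $\rho_P$ and $\rho$ have unit trace, so Eq.~\eqref{lower} implies
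\begin{equation}
\|\rho_P-\rho_*\|_1=1-\Tr\,\rho_*=\Tr(\rho-\rho_*)\lesssim\Lambda^{-\alpha}.
\label{saturate}
\end{equation}
This proves part (a) with $\theta=\kappa\alpha$.

Equation~\eqref{saturate} also bounds the probability that the products lie outside the sets $S_*^j$ and their images. The same replacements, applied to the density $\|U_j\|^2/j!$ in the $L^1$ norm, give Eq.~\eqref{spectrum}. This proves part (b).

\section{Zero-Range Fermi Gas}
\label{app:fermi}

In this Appendix, we verify Eqs.~\eqref{A} for $N_1+N_2$ fermions of unit mass. If $N_1$ or $N_2$ vanishes, then $\Phi=0$, so we take $N_1,N_2\ge1$. Constants may depend on the atom numbers.

\subsection{Hamiltonian}

We use the standard quadratic form for zero-range interactions \cite{Finco,Goto}. For each pair $\beta$ of atoms in different spin states, let $\xi_\beta$ be a function of the total momentum $\Qv$ of the pair and of the momenta of the other atoms. Antisymmetry relates the different $\xi_\beta$. We identify the family with one vector $\xi\in L^2(\mathbb{R}^3;\cH)$, normalized so that $\|\xi\|^2=\sum_\beta\|\xi_\beta\|^2$. Let $H_0$ be the kinetic energy, and let $h_0=H_0+Q^2/4$. For $\mu>0$, define
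\begin{eqnarray}
G_\mu\xi&=&(2\pi)^{-3/2}(H_0+\mu)^{-1}\sum_\beta\xi_\beta ,\\
T_\mu[\xi]&=&\frac1{4\pi}\langle\xi,(h_0+\mu)^{1/2}\xi\rangle
-\sum_{\beta\ne\beta'}\int\!\frac{d^{3N}p}{(2\pi)^3}\,\frac{\xi_\beta^*\,\xi_{\beta'}}{H_0+\mu}.
\end{eqnarray}
Consider $\psi=\chi+G_\mu\xi$, with $\chi$ and $\xi$ in the Sobolev spaces $H^1$ and $H^{1/2}$, respectively. Its energy $\mathcal E[\psi]$ in the unitary limit is defined by
\begin{equation}
\mathcal E[\psi]+\mu\|\psi\|^2=\|(H_0+\mu)^{1/2}\chi\|^2+T_\mu[\xi].
\label{form}
\end{equation}
The decomposition is unique, and both $\mathcal E[\psi]$ and $\Phi\psi\equiv\xi$ are independent of $\mu$. Goto proved that, for all $N_1$, $N_2$, $\mu>0$, and $\xi\in H^{1/2}$,
\begin{equation}
T_\mu[\xi]\ge c_1\sqrt\mu\,\|\xi\|^2,\qquad
c_1=\frac1{4\pi}\Big(\frac{N_1+N_2}{2N_1N_2}\Big)^{1/2}.
\label{Goto}
\end{equation}
This is the bound established in the proof of Theorem 1.1 of Ref.~\cite{Goto}, converted from mass $\frac12$ to mass 1.

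We also need two elementary estimates:
\begin{equation}
\frac{d}{d\mu}T_\mu[\xi]=\|G_\mu\xi\|^2\le c_2\langle\xi,(h_0+\mu)^{-1/2}\xi\rangle,
\qquad T_1[\xi]\le c_3\langle\xi,(h_0+1)^{1/2}\xi\rangle .
\label{elementary}
\end{equation}
The first follows by integrating over the relative momentum of each pair. For the second, let $\pv$ be the momentum of an atom in $\beta$ but not in $\beta'$, and let $\pv'$ be that of an atom in $\beta'$ but not in $\beta$. We use $H_0\ge(p^2+p'^2)/2$ and $2|\xi_\beta\xi_{\beta'}|\le|\xi_\beta|^2p'^2/p^2+|\xi_{\beta'}|^2p^2/p'^2$. In the first term, the integral over $\pv$ at fixed arguments of $\xi_\beta$ is bounded by a constant times $|\pv'|$. The second term is treated in the same way.

The form $\mathcal E$ is closable. To see this, let $\psi_n\to0$ be a Cauchy sequence in the norm \eqref{form} with $\mu=1$. By Eq.~\eqref{Goto}, $\chi_n\to\chi$ in $H^1$ and $\xi_n\to\xi$ in $L^2$, with $G_1\xi=-\chi$. Then $(H_0+1)G_1\xi$ belongs to $H^{-1}$ and is supported on planes of codimension 3. Functions that vanish near these planes are dense in $H^1$, so $\xi=0$ and $\chi=0$. If $\eta$ is bounded and compactly supported in momentum space, the Cauchy-Schwarz inequality gives $|T_1[\eta,\xi_n]|\le c_\eta\|\xi_n\|\to0$. Such $\eta$ are dense in the norm defined by $T_1$, by Eq.~\eqref{elementary}. Since $\xi_n$ is Cauchy in that norm, $T_1[\xi_n]\to0$, as required.

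The closure of $\mathcal E$ defines $H_u$. Equations~\eqref{form} and \eqref{Goto} give $H_u\ge0$ and
\begin{equation}
c_1\sqrt\mu\,\|\Phi\psi\|^2\le\|(H_u+\mu)^{1/2}\psi\|^2 .
\end{equation}
Thus $\Phi$ extends to the form domain of $H_u$, and $\Phi^\dagger\Phi$ has relative form bound zero. We can choose the constant in Eq.~\eqref{Hfermi} so that $H\ge H_u/2$. This proves Eq.~\eqref{A1}.

\subsection{Regularity of the pair amplitude}

The inequality \eqref{Goto} appears to control only the $L^2$ norm of $\xi$. We show that its validity for every $\mu$ forces additional regularity. The argument is a momentum-space analog of the hole-filling method for elliptic equations.

Let $\lambda\ge1$, and split $\xi=\xi_<+\xi_>$ according to whether $h_0+1\le\lambda$ or $h_0+1>\lambda$. Integrating the first estimate in Eq.~\eqref{elementary} from 1 to $\mu$ and using Eq.~\eqref{Goto}, we get
\begin{equation}
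T_1[\xi_>]\ge\big(c_1\mu^{1/2}-c_2\,\mu\,\lambda^{-1/2}\big)\|\xi_>\|^2 .
\end{equation}
This also holds for $\mu<1$, because $T_\mu$ increases with $\mu$. The best choice of $\mu$ gives $T_1[\xi_>]\ge(c_1^2/4c_2)\lambda^{1/2}\|\xi_>\|^2$. Since $T_1$ is a positive form, we also have $T_1[\xi_>]\le2T_1[\xi]+2T_1[\xi_<]$.

Let $\sigma$ be the spectral measure of $h_0+1$ in the vector $\xi$. We bound $T_1[\xi_<]$ by Eq.~\eqref{elementary} and obtain
\begin{equation}
\lambda^{1/2}\int_{x>\lambda}\!d\sigma(x)\le c_4\Big(T_1[\xi]+\int_{x\le\lambda}\!d\sigma(x)\,x^{1/2}\Big).
\end{equation}
We multiply by $\lambda^{\epsilon-3/2}$, where $0<\epsilon<\frac12$, and integrate over $\lambda\ge1$. The moment $I=\int d\sigma\,x^\epsilon$ is finite for $\xi\in H^{1/2}$, and the result is
\begin{equation}
\frac{I-\|\xi\|^2}{\epsilon}\le\frac{c_4}{\frac12-\epsilon}\,\big(T_1[\xi]+I\big).
\end{equation}
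For $\epsilon=1/(2+4c_4)$, the coefficient on the right is $1/(2\epsilon)$. Therefore
\begin{equation}
\|(h_0+1)^{\epsilon/2}\xi\|^2=I\le2\|\xi\|^2+T_1[\xi]\le c_5\|\psi\|_\cD^2 .
\end{equation}
This bound extends by continuity to all of $\cD$.

Finally, $\Phi$ vanishes on $H^1$, where $\mathcal E$ is the kinetic energy. Hence $h\le c_6(h_0+1)$ as forms. Operator monotonicity of the power $\epsilon$ gives $h^\epsilon\le c_6^\epsilon(h_0+1)^\epsilon$. This proves Eq.~\eqref{A2} with $\delta=\epsilon/2$. On $\cH$, we take the smallest $\delta$ among the finitely many sectors.

\begin{thebibliography}{99}

\bibitem{Lindblad} G.~Lindblad, Commun.\ Math.\ Phys.\ {\bf 48}, 119 (1976).

\bibitem{GKS} V.~Gorini, A.~Kossakowski, and E.~C.~G.~Sudarshan, J.\ Math.\ Phys.\ {\bf 17}, 821 (1976).

\bibitem{BHL} E.~Braaten, H.-W.~Hammer, and G.~P.~Lepage, {\it Lindblad Equation for the Inelastic Loss of Ultracold Atoms}, arXiv:1607.08084.

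\bibitem{BHL2} E.~Braaten, H.-W.~Hammer, and G.~P.~Lepage, Phys.\ Rev.\ D {\bf 94}, 056006 (2016).

\bibitem{Tan} S.~Tan, Ann.\ Phys.\ {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008). The loss relation is attributed to Tan in Ref.~\cite{BHL}.

\bibitem{BraatenPlatter} E.~Braaten and L.~Platter, Phys.\ Rev.\ Lett.\ {\bf 100}, 205301 (2008).

\bibitem{Jack} M.~W.~Jack, Phys.\ Rev.\ Lett.\ {\bf 89}, 140402 (2002), arXiv:cond-mat/0208319.

\bibitem{Durr} S.~D\"urr {\it et al.}, Phys.\ Rev.\ A {\bf 79}, 023614 (2009), arXiv:0809.3696.

\bibitem{He} M.~He, C.~Lv, H.-Q.~Lin, and Q.~Zhou, {\it Universal relations for ultracold reactive molecules}, arXiv:2005.07861.

\bibitem{Wang} C.~Wang, C.~Liu, and Z.-Y.~Shi, {\it Complex contact interaction for systems with short-range two-body loss}, arXiv:2109.11284.

\bibitem{Davies74} E.~B.~Davies, Commun.\ Math.\ Phys.\ {\bf 39}, 91 (1974).

\bibitem{Palmer} P.~F.~Palmer, J.\ Math.\ Phys.\ {\bf 18}, 527 (1977).

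\bibitem{DDR} J.~Derezi\'nski and W.~De~Roeck, {\it Extended Weak Coupling Limit for Pauli-Fierz Operators}, arXiv:math-ph/0610054.

\bibitem{Lopatin} I.~Lopatin and A.~Pechen, {\it Weak coupling limit for quantum systems with unbounded weakly commuting system operators}, arXiv:2505.08241.

\bibitem{Nathan} F.~Nathan and M.~S.~Rudner, Phys.\ Rev.\ B {\bf 102}, 115109 (2020).

\bibitem{Agerskov} J.~Agerskov and F.~Nathan, {\it Markovian quantum master equations are exponentially accurate in the weak coupling regime}, arXiv:2603.04504.

\bibitem{Ikeuchi} T.~Ikeuchi and T.~Mori, {\it Time-Uniform Error Bound for Temporal Coarse Graining in Markovian Open Quantum Systems}, arXiv:2604.21366.

\bibitem{MS} T.~Moser and R.~Seiringer, Commun.\ Math.\ Phys.\ {\bf 356}, 329 (2017); Math.\ Phys.\ Anal.\ Geom.\ {\bf 21}, 19 (2018).

\bibitem{Goto} Y.~Goto, {\it Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions}, arXiv:2612.22150.

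\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chaps.~VI and IX.

\bibitem{Davies77} E.~B.~Davies, Rep.\ Math.\ Phys.\ {\bf 11}, 169 (1977).

\bibitem{SHW} I.~Siemon, A.~S.~Holevo, and R.~F.~Werner, {\it Unbounded generators of dynamical semigroups}, arXiv:1707.02266.

\bibitem{Weiss} G.~Weiss, Israel J.\ Math.\ {\bf 65}, 17 (1989).

\bibitem{Gardiner} C.~W.~Gardiner and M.~J.~Collett, Phys.\ Rev.\ A {\bf 31}, 3761 (1985).

\bibitem{Finco} D.~Finco and A.~Teta, Rep.\ Math.\ Phys.\ {\bf 69}, 131 (2012).

\end{thebibliography}

\end{document}
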